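\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\VG}{\mathrm{Vec}_{G}}
\newcommand{\Hc}{\mathrm{Hopf_{coc}}(\mathrm{Vec}_{G})}
\newcommand{\Co}{\mathrm{Comon_{coc}}(\mathrm{Vec}_{G})}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ot}{\otimes}
\newcommand{\cotens}{\mathbin{\square}}

\begin{document}

\title[A direct proof of the semi-abelian condition]{A direct proof of the semi-abelian condition for color Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sciandra proved in \cite{Sci} that cocommutative color Hopf algebras form a semi-abelian category when the grading group is finitely generated and the characteristic of the field is not $2$. We give a short self-contained proof, valid for every abelian grading group, every commutation factor and every field. It uses no Newman correspondence, no reduction to super Hopf algebras and no flatness theorem. Regularity follows from the fact that a surjection has a colinear section, and exactness from the fact that a Hopf subalgebra is a direct summand as a module. Both facts are deduced directly from the fundamental theorem of Hopf modules.
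\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Semi-abelian categories, due to G. Janelidze, L. M\'arki and W. Tholen \cite{JMT}, are a setting for homological algebra that includes groups and Lie algebras. Cocommutative Hopf algebras over a field $\Bbbk$ are another example. This was shown in \cite{GKV} in characteristic $0$, and in \cite{GSV} in general by means of K. Newman's correspondence between Hopf subalgebras and quotient module coalgebras \cite{New}. A. Sciandra \cite{Sci} extended the result to the category $\Hc$ of cocommutative color Hopf algebras, for $G$ a finitely generated abelian group and $\mathrm{char}\,\Bbbk\neq2$ (any characteristic if $G$ has finite odd order). That proof twists color Hopf algebras into super Hopf algebras by a $2$-cocycle, and transports back A. Masuoka's super version of Newman's theorem \cite{Mas}. More recently, Sciandra and Z. Zuo \cite{SZ} treated cocommutative Hopf monoids in an abelian symmetric monoidal category. They generalize Newman's correspondence, and their result assumes faithful flatness and faithful coflatness conditions on the ambient category. In these approaches the main difficulty lies in a correspondence theorem or in a (co)flatness statement.

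Here we prove from scratch that $\Hc$ is semi-abelian, with no restriction on the abelian group $G$ or on $\Bbbk$ (Theorem \ref{main}). The proof has two steps. A surjective morphism $A\to B$ has a $B$-colinear section (Proposition \ref{section}), and this gives regularity. An inclusion $K\subseteq H$ has a $K$-linear retraction (Proposition \ref{retraction}), and this gives exactness. Apart from the fundamental theorem of Hopf modules, whose short proof is included, the tools are the lemmas of Zorn and Fitting and the Jordan--H\"older theorem. We neither extend the field nor distinguish between characteristics.

For ordinary and super Hopf algebras the two splittings are known forms of faithful (co)flatness, see \cite{Tak,Mas}; our contribution is the short route to them and from them to the theorem. Several ingredients have classical models. The proof of Proposition \ref{section} is a comodule counterpart of the descent of flatness along a finite injective homomorphism of commutative rings \cite{Fer}. Lemma \ref{fitting} is a graded form of the decomposition of a cocommutative coalgebra into irreducible components \cite[Chapter VIII]{Swe}. Filtering by submodules whose successive quotients are Hopf modules, as in Proposition \ref{retraction}, is the method of D. Radford \cite{Rad}; see also \cite{AMS}. The convolution of a retraction with the antipode in Proposition \ref{kernel} is a familiar device from the theory of module coalgebras.

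Sections \ref{s:prel} and \ref{s:color} fix the terminology and recall the Hopf module theorem. Section \ref{s:limits} covers the routine axioms, namely limits, colimits and protomodularity. Regularity is proved in Section \ref{s:reg}. In Section \ref{s:semi} we prove exactness and conclude.

\section{Preliminaries}\label{s:prel}

\subsection{Semi-abelian categories}
We use the standard definitions \cite{BB,JMT}. A category is \emph{regular} if it has finite limits, every morphism is a regular epimorphism followed by a monomorphism, and regular epimorphisms are stable under pullback. It is \emph{exact} if in addition every equivalence relation is a kernel pair. A pointed category with finite limits is \emph{protomodular} if the Split Short Five Lemma holds: a morphism of split epimorphisms that is invertible on the kernels and on the codomains is invertible. A \emph{semi-abelian} category is a pointed, finitely cocomplete, exact and protomodular one.

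\subsection{Internal groups}\label{s:groups}
Let $\Cc$ have finite limits, and let $\mathrm{Grp}(\Cc)$ be its category of internal groups. Finite limits in $\mathrm{Grp}(\Cc)$ exist and are computed in $\Cc$, and the terminal object is a zero object. For $H$ in $\mathrm{Grp}(\Cc)$ and $X$ in $\Cc$, the set
\[
H(X):=\mathrm{Hom}_{\Cc}(X,H)
\]
is a group. The functors $H\mapsto H(X)$ preserve finite limits and, by the Yoneda lemma, jointly reflect isomorphisms. Hence $\mathrm{Grp}(\Cc)$ inherits the Split Short Five Lemma from groups, as is well known \cite{BG}.

\section{Color Hopf algebras}\label{s:color}

Fix a field $\Bbbk$, an abelian group $G$ and a \emph{commutation factor}, that is, a bicharacter $\phi:G\times G\to\Bbbk^{\times}$ with $\phi(g,h)\phi(h,g)=1$. The category $\VG$ of $G$-graded vector spaces is symmetric monoidal, with symmetry $x\ot y\mapsto\phi(|x|,|y|)\,y\ot x$. Its Hopf monoids are the \emph{color Hopf algebras}. We write $\Co$ and $\Hc$ for the categories of cocommutative comonoids and cocommutative Hopf monoids in $\VG$.

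All subspaces, (co)algebras and (co)modules are graded, and all maps preserve degrees unless we say otherwise. Modules and comodules are right ones. We write $u$, $\epsilon$, $S$ for unit, counit and antipode, and $K^{+}$ for the kernel of the counit of $K$.

We use Sweedler's notation $\Delta(h)=h_{1}\ot h_{2}$ and $\rho(m)=m_{0}\ot m_{1}$ with the usual sign rule: \emph{every reordering of symbols is performed by the symmetry of $\VG$, and the resulting factors $\phi$ are not written}. Since the symmetry is natural and such a reordering depends only on the underlying permutation, the usual Sweedler calculus applies. For instance, $\Delta(hk)=h_{1}k_{1}\ot h_{2}k_{2}$ and $S(hk)=S(k)S(h)$, and the subscripts of an element of a cocommutative coalgebra may be permuted freely. Maps that do not preserve degrees occur only in Lemma \ref{fitting}, and there the scalar is displayed.

\subsection{Comodules}\label{s:comod}
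A comodule is the sum of its finite-dimensional subcomodules. Indeed, if $m$ is homogeneous and $\rho(m)=\sum m^{i}\ot h^{i}$ with the $h^{i}$ distinct members of a homogeneous basis, then the $m^{i}$ span a subcomodule containing $m$. In particular every nonzero comodule has a simple subcomodule.

A subcomodule is \emph{essential} if it meets every nonzero subcomodule nontrivially or, equivalently, if it contains the socle. As socles commute with direct sums, a direct sum of essential inclusions is essential.

Let $f:X\to B$ be a morphism in $\Co$ and $M$ a $B$-comodule. Then $M\ot X$ has two $B$-coactions,
\[
\rho'(m\ot x)=m_{0}\ot x\ot m_{1},\qquad \rho''(m\ot x)=m\ot x_{1}\ot f(x_{2}).
\]
The \emph{cotensor product} $M\cotens X$ is the subspace of $M\ot X$ on which they agree. By cocommutativity, $\rho'$ and $\rho''$ are both colinear for the coaction of $X$ on the factor $X$. Hence $M\cotens X$ is an $X$-subcomodule of $(M\ot X,\Id\ot\Delta)$.

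\subsection{Hopf modules}
A \emph{Hopf module} over a color Hopf algebra $H$ is an $H$-module and $H$-comodule $M$ such that $\rho(mh)=m_{0}h_{1}\ot m_{1}h_{2}$. The next lemma is the classical \cite[Theorem 4.1.1]{Swe}, with the same proof.

\begin{lem}\label{hopfmod}
A Hopf module over $H$ is projective as an $H$-module and injective as an $H$-comodule.
\end{lem}

\begin{proof}
Let $V=\{m\in M\mid\rho(m)=m\ot1\}$. We have
\[
\rho(m_{0}S(m_{1}))=m_{0}S(m_{3})\ot m_{1}S(m_{2})=m_{0}S(m_{1})\ot1,
\]
so $m\mapsto m_{0}S(m_{1})\ot m_{2}$ maps $M$ to $V\ot H$. It is inverse to the linear and colinear map $v\ot h\mapsto vh$. Thus $M$ is both the free module and the cofree comodule on $V$. The claim follows, because short exact sequences split in $\VG$.
\end{proof}

\section{Limits, Colimits and Protomodularity of $\Hc$}\label{s:limits}

The facts in this section are standard (compare \cite[Section 4]{Sci}). We include the verifications.

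\subsection{Limits and protomodularity}\label{s:lim}
In $\Co$ the terminal object is $\Bbbk$. The product of $X$ and $Y$ is $X\ot Y$, with projections $\pr_{1}=\Id\ot\epsilon$ and $\pr_{2}=\epsilon\ot\Id$ and pairing $(f\ot g)\Delta$. For $f,g:X\to Y$ put
\[
E=\{x\in X\mid x_{1}\ot f(x_{2})=x_{1}\ot g(x_{2})\}.
\]
Coassociativity gives $\Delta(E)\subseteq X\ot E$, and then cocommutativity gives $\Delta(E)\subseteq E\ot E$. The maps $f$ and $g$ agree on $E$, and every coalgebra map that equalizes them lands in $E$. So $E$ is their equalizer, and $\Co$ has finite limits.

In particular the pullback of $p:A\to B$ and $f:X\to B$, being the equalizer of $p\,\pr_{1}$ and $f\,\pr_{2}$, is $A\cotens X$. Here $A$ is a $B$-comodule by $a\mapsto a_{1}\ot p(a_{2})$.

The antipode of a cocommutative Hopf monoid is a coalgebra map, so
\[
\Hc=\mathrm{Grp}(\Co).
\]
The product in the group $H(X)$ is the convolution $*$, the unit is $u\epsilon$ and the inverse of $x$ is $Sx$. By Section \ref{s:groups}, the category $\Hc$ is pointed, finitely complete and protomodular, and its pullbacks are the cotensor products just described.

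\subsection{Colimits}\label{s:colim}
Given a small diagram $(H_{i})$ in $\Hc$, let $(q_{i}:H_{i}\to P)$ be its colimit in graded algebras, constructed by generators and relations. The algebra maps $(q_{i}\ot q_{i})\Delta$, $\epsilon$ and $q_{i}S$ induce algebra maps $\Delta:P\to P\ot P$, $\epsilon:P\to\Bbbk$ and $S:P\to P^{\mathrm{op}}$. Coassociativity, counitality and cocommutativity are equalities of algebra maps that hold on the generating subspaces $q_{i}(H_{i})$, so they hold on $P$. The elements $x$ with $x_{1}S(x_{2})=\epsilon(x)1=S(x_{1})x_{2}$ form a subalgebra containing the generators. Hence $P$ is in $\Hc$.

A cocone in $\Hc$ induces a unique algebra map out of $P$. This map respects $\Delta$ and $\epsilon$ because it does so on the generators. Thus $\Hc$ is cocomplete.

\section{Regularity of $\Hc$}\label{s:reg}

\begin{prop}\label{section}
Every surjective morphism $p:A\to B$ in $\Hc$ has a $B$-colinear section.
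\end{prop}

\begin{proof}
Let $I$ be the kernel of the linear map $p$. It is an ideal and a $B$-subcomodule of $A$. By Zorn's lemma there is a $B$-subcomodule $N\subseteq A$ maximal with $N\cap I=0$. Let $q:A\to E:=A/N$ be the projection and identify $I$ with $q(I)$. By maximality, $I$ is essential in $E$. It suffices to show that $I=E$, for then $A=I\oplus N$ and $p|_{N}$ is a colinear isomorphism onto $B$. We compare the $A$-comodules $I\cotens A\subseteq E\cotens A$.

\emph{The comodule $I\cotens A$ is injective.} The space $I\ot A$ is a Hopf module over $A$, with action $(m\ot a)c=mc_{1}\ot ac_{2}$ and coaction $\Id\ot\Delta$. By cocommutativity, both $\rho=\rho'$ and $\rho=\rho''$ satisfy
\[
\rho(zc)=\rho(z)\,(c_{1}\ot c_{2}\ot p(c_{3}))\qquad(z\in I\ot A,\ c\in A).
\]
Hence $I\cotens A$ is a Hopf submodule, and Lemma \ref{hopfmod} applies.

\emph{It is essential in $E\cotens A$.} A nonzero $A$-subcomodule $Y\subseteq E\cotens A$ is stable under $\rho''$. It is therefore stable under $\rho'$, since the two coactions agree on $Y$. For the coaction $\rho'$, the inclusion $I\ot A\subseteq E\ot A$ is isomorphic, via the symmetry and a homogeneous basis of $A$, to a direct sum of copies of $I\subseteq E$ with shifted gradings. So this inclusion is essential, and $Y\cap(I\cotens A)=Y\cap(I\ot A)\neq0$.

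An injective subcomodule is a direct summand, so these two facts give $E\cotens A=I\cotens A$. Now let $a\in A$. By cocommutativity $q(a_{1})\ot a_{2}$ lies in $E\cotens A$, hence in $I\ot A$. Applying $\Id\ot\epsilon$ we get $q(a)\in I$. Thus $I=E$.
\end{proof}

\begin{prop}\label{regular}
The category $\Hc$ is regular. Its regular epimorphisms are the surjective morphisms and its monomorphisms are the injective ones.
\end{prop}

\begin{proof}
Let $p:A\to B$ be surjective and let $s$ be a colinear section. Note that $\epsilon s=\epsilon ps=\epsilon$. For a morphism $f:X\to B$ define the linear map
\[
\sigma:X\to A\ot X,\qquad\sigma(x)=sf(x_{1})\ot x_{2}.
\]
Colinearity of $s$ and cocommutativity give $\rho'\sigma(x)=sf(x_{1})\ot x_{3}\ot f(x_{2})=\rho''\sigma(x)$. So $\sigma$ lands in the pullback $A\cotens X$, and
\[
\pr_{1}\sigma=sf,\qquad\pr_{2}\sigma=\Id_{X}.
\]
The second equality shows that surjections are stable under pullback.

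Now take $f=p$. If a morphism $g:A\to Z$ coequalizes the kernel pair $\pr_{1},\pr_{2}:A\cotens A\to A$, then $g=g\,\pr_{2}\sigma=g\,\pr_{1}\sigma=gsp$. So $g$ factors uniquely through $p$, and the factor $gs$ is a morphism of Hopf algebras because $p$ is surjective. Hence every surjection is a regular epimorphism.

Any morphism $f:A\to B$ factors through the Hopf subalgebra $f(A)$ as a surjection followed by an inclusion, that is, as a regular epimorphism followed by a monomorphism. If $f$ is a regular epimorphism, the second factor is invertible and $f$ is surjective. If $f$ is a monomorphism, the first factor is invertible and $f$ is injective. All the assertions follow.
\end{proof}

\section{Semi-abelian condition for $\Hc$}\label{s:semi}

It remains to prove exactness. Let $K$ be a Hopf subalgebra of an object $H$ of $\Hc$. For an $H$-comodule $M$ put
\[
\Gamma M=\{m\in M\mid\rho(m)\in M\ot K\}.
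\]
By coassociativity this is a subcomodule, the largest one that is a $K$-comodule. Call $M$ \emph{near} if all its simple subquotients are $K$-comodules, and \emph{far} if none of them is. Both properties pass to subcomodules and quotients. By the Jordan--H\"older theorem and Section \ref{s:comod}, they also pass to sums of subcomodules. Only the zero comodule has both.

\begin{lem}\label{fitting}
Every $H$-comodule $M$ is the direct sum of a near and a far subcomodule. In particular, $M$ is far if and only if $\Gamma M=0$.
\end{lem}

\begin{proof}
Since $M$ is a sum of finite-dimensional indecomposable subcomodules, for the first claim it suffices to show that a finite-dimensional indecomposable $M$ is near or far.

Call a linear form $\lambda$ on $H$ homogeneous if it is supported in a single degree, and let it act on comodules by the homogeneous operator $\lambda_{M}=(\Id\ot\lambda)\rho$. A graded subspace is a subcomodule exactly when it is stable under all these operators. A comodule is a $K$-comodule exactly when it is killed by all homogeneous $\lambda$ that vanish on $K$. If $\lambda$ and $\mu$ are supported in degrees $g$ and $h$, cocommutativity gives
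\[
\lambda_{M}\mu_{M}=\phi(h,g)\,\mu_{M}\lambda_{M}.
\]
So the kernel and the image of every power of $\lambda_{M}$ are subcomodules.

For large $n$ we have Fitting's decomposition $M=\ker\lambda_{M}^{n}\oplus\operatorname{im}\lambda_{M}^{n}$, so $\lambda_{M}$ is bijective or nilpotent. In the first case $\lambda$ kills no simple subquotient of $M$. In the second case it kills all of them, since its kernel on each is a nonzero subcomodule. Thus all simple subquotients are killed by the same forms, and $M$ is near or far.

For the last claim, a simple subcomodule of the near summand lies in $\Gamma M$, so $\Gamma M=0$ forces this summand to vanish. The converse is clear.
\end{proof}

\begin{prop}\label{retraction}
There is a $K$-linear map $r:H\to K$ that is the identity on $K$.
\end{prop}

\begin{proof}
Write $H=T\oplus N$ as an $H$-comodule, with $T$ near and $N$ far. Then $K\cap N\subseteq\Gamma N=0$.

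We first show that $NK\subseteq N$. Give $N\ot K$ the coaction $n\ot k\mapsto n_{1}\ot k_{1}\ot n_{2}k_{2}$, so that the multiplication $N\ot K\to H$ is colinear. Let $\sum n\ot k\in\Gamma(N\ot K)$, which means that $\sum n_{1}\ot k_{1}\ot n_{2}k_{2}\in N\ot K\ot K$. The endomorphism $n\ot k\ot h\mapsto n\ot k_{1}\ot hS(k_{2})$ of $N\ot K\ot H$ preserves $N\ot K\ot K$. Applying it gives
\[
\textstyle\sum n_{1}\ot k\ot n_{2}\in N\ot K\ot K,
\]
that is, $\sum n\ot k\in\Gamma N\ot K=0$. By Lemma \ref{fitting}, $N\ot K$ is far, and hence so is its image $NK$. The projection of $NK$ to $T$ is then both near and far, so $NK\subseteq N$.

Next define subcomodules $D_{0}\subseteq D_{1}\subseteq\cdots$ of $H$ by
\[
D_{0}=K\oplus N,\qquad D_{i+1}/D_{i}=\Gamma(H/D_{i}).
\]
The comodule $H/D_{0}$ is a quotient of $T$, so it is near. By induction on $\ell$, each of its subcomodules of finite length $\ell$ lies in $D_{\ell}/D_{0}$. Hence $H=\bigcup_{i}D_{i}$.

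We have seen that $D_{0}$ is a $K$-submodule of $H$. Suppose that $D_{i}$ is one. The identity $\rho(mk)=m_{0}k_{1}\ot m_{1}k_{2}$ in $H/D_{i}$ shows that $\Gamma(H/D_{i})$ is stable under $K$ and is a Hopf module over $K$. So $D_{i+1}$ is a $K$-submodule, and $D_{i+1}/D_{i}$ is projective by Lemma \ref{hopfmod}. Therefore $D_{i}$ is a direct summand of $D_{i+1}$ as a $K$-module. The projection $D_{0}\to K$ thus extends $K$-linearly to each $D_{i}$ in turn, and so to $H$.
\end{proof}

For $X$ in $\Co$, we identify $K(X)$ with the subgroup of $H(X)$ consisting of the maps with image in $K$.

\begin{prop}\label{kernel}
Suppose that $K(X)$ is normal in $H(X)$ for every $X$. Then there is a morphism $\pi:H\to Q$ in $\Hc$ such that $K(X)$ is the kernel of $H(X)\to Q(X)$ for every $X$.
\end{prop}

\begin{proof}
Conjugating $\pr_{1}$ by $\pr_{2}$ in the group $H(K\ot H)$, we see that $k\triangleleft h:=S(h_{1})kh_{2}$ defines a coalgebra map $K\ot H\to K$. In particular $K^{+}\triangleleft H\subseteq K^{+}$. Since $kh=h_{1}(k\triangleleft h_{2})$, we get $K^{+}H\subseteq HK^{+}$. So $J:=HK^{+}$ is a two-sided ideal, and $S(J)\subseteq K^{+}H\subseteq J$. It is also a coideal, because $K^{+}$ is. Let $\pi:H\to Q:=H/J$ be the quotient Hopf algebra. As $\pi(K^{+})=0$, the group $K(X)$ lies in the kernel of $H(X)\to Q(X)$.

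For the converse, take $r$ from Proposition \ref{retraction} and put $t=r*S:H\to H$. Then $t*\Id=r$ and $t(1)=1$. For $h\in H$ and $k\in K$ we have
\[
t(hk)=r(h_{1})k_{1}S(k_{2})S(h_{2})=t(h)\epsilon(k),
\]
so $t(J)=0$. If $x\in H(X)$ lies in the kernel, then $x-u\epsilon$ has image in $J$, whence $tx=u\epsilon$. Since $x$ is a coalgebra map, $rx=(tx)*x=x$. So $x$ has image in $K$.
\end{proof}

\begin{thm}\label{main}
For every field $\Bbbk$, every abelian group $G$ and every commutation factor on $G$, the category $\Hc$ is semi-abelian.
\end{thm}

\begin{proof}
By Section \ref{s:limits} and Proposition \ref{regular}, we only have to show that an equivalence relation $R\to H\times H$ is a kernel pair. Let $K\to H$ be its pullback along $\langle u\epsilon,\Id\rangle:H\to H\times H$. This is a monomorphism, so by Proposition \ref{regular} we may regard $K$ as a Hopf subalgebra of $H$.

For every $X$ in $\Co$, the group $R(X)$ is a subgroup of $H(X)\times H(X)$ containing the diagonal, and $K(X)=\{x\mid(1,x)\in R(X)\}$. Hence $K(X)$ is normal in $H(X)$. With $\pi$ as in Proposition \ref{kernel},
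\[
(x,y)\in R(X)\iff x^{-1}y\in K(X)\iff\pi x=\pi y.
\]
By the Yoneda lemma, $R$ is the kernel pair of $\pi$.
\end{proof}

\subsection{Some consequences}
The results drawn from the semi-abelian condition in \cite[Section 6.1]{Sci} also hold without the restrictions on $G$ and $\Bbbk$. The argument given there for action representability uses those restrictions only through the semi-abelian condition itself. For abelian objects one can argue as follows.

\begin{cor}
The abelian group objects of $\Hc$ are the commutative and cocommutative color Hopf algebras, and they form an abelian category.
\end{cor}

\begin{proof}
By the Eckmann--Hilton argument, the abelian groups in $\mathrm{Grp}(\Cc)$ are the abelian groups in $\Cc$. For $\Cc=\Co$ this is the first claim. The second follows from Theorem \ref{main}, since the abelian groups in any exact category form an abelian category \cite{Barr}.
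\end{proof}

\end{document}
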